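# Which spectral triples are limits of matrix geometries?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the closure of the finite-dimensional spectral triples for Latrémolière's spectral propinquity. Whether a metric spectral triple $(A,H,D)$ lies in this closure depends only on $A$ and on the class $[D]\in K^1(A)$. If $A$ satisfies the UCT, the condition is that $A$ is MF and $[D]\in\operatorname{Pext}(K_0(A),\mathbb Z)$, and the approximating algebras can then be prescribed. In particular, the Dirac triple of a closed connected spin manifold is a limit of matrix geometries exactly when its dimension is even. The flat triple of a quantum $d$-torus is a limit of ordinary spectral triples on fuzzy tori exactly when $d$ is even. We also show that the quantum propinquity is complete and has the same topology as the dual propinquity.

## 1. Introduction

Matrix models rest on the expectation that a continuous geometry is a limit of finite-dimensional ones. Latrémolière [L1] proved this for the metric structure of quantum tori, using his quantum propinquity $\Lambda$ [L2]. He also introduced the complete dual propinquity $\Lambda^*$ [L3], and later the spectral propinquity $\Lambda^{\rm spec}$ [L5, L6], which takes the Dirac operator into account. We ask which geometries are such limits.

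### Previous results

For metrics, the following was known.

* Kerr and Li [KL, Theorem 5.10] showed that the MF algebras are exactly the limits of matrix algebras for Li's C\*-algebraic distance. No Leibniz inequality is imposed on the approximants.
* Latrémolière [L4] showed that nuclear quasidiagonal Leibniz spaces are $\Lambda^*$-limits of finite-dimensional *quasi*-Leibniz spaces. He asked whether the approximants can be Leibniz.
* Aguilar and Latrémolière [AL] approximated classical compact metric spaces by full matrix algebras, losing a factor $2$ in the Leibniz inequality.

For Dirac operators, the known results concern particular examples.

* In [L7], fuzzy tori converge to a nonstandard spectral triple on the quantum torus.
* Rieffel [R2] constructed Dirac operators on the matrix algebras approximating coadjoint orbits, and observed that they cannot converge to the geometric spinor triple.
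* Recently Latrémolière [L8] approximated an *amplification* of the flat triple of a quantum torus by *twisted* triples on fuzzy tori.

I know of no earlier general existence theorem, and no earlier K-homological obstruction, for $\Lambda^{\rm spec}$.

### Results

A spectral triple is *finite* if its Hilbert space is finite-dimensional. Fix a free ultrafilter $\omega$ on $\mathbb N$. A separable unital C\*-algebra is *MF* if it embeds unitally in a norm ultraproduct of matrix algebras [BK].

An odd *Fredholm module* $(H,\rho,P)$ over $A$ consists of a unital representation on a separable Hilbert space and a projection $P$ with every $[P,\rho(a)]$ compact. A spectral triple gives one, with $P=1_{[0,\infty)}(D)$, and hence a class $[D]\in K^1(A)=KK^1(A,\mathbb C)$.

Call $(H,\rho,P)$ *matricial* if there are finite-dimensional Hilbert spaces $H_n$, a unital embedding $\sigma:A\to\prod_\omega\mathbb B(H_n)$, a projection $Q\in\prod_\omega\mathbb B(H_n)$ and an isometry $V:H\to\prod_\omega H_n$ such that

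$$\sigma(a)V=V\rho(a),\qquad QV=VP,\qquad [Q,\sigma(a)]=V[P,\rho(a)]V^*\qquad(a\in A).\tag{M}$$

Given the first two conditions, the third says that $Q$ commutes with $\sigma(A)$ on $(VH)^\perp$.

**Theorem A.** *For a metric spectral triple $(A,H,D)$, the following are equivalent.*

1. *It is a $\Lambda^{\rm spec}$-limit of finite metric spectral triples.*
2. *It is a $\Lambda^{\rm spec}$-limit of finite metric spectral triples over full matrix algebras.*
3. *Its Fredholm module is matricial.*

*These conditions depend only on $A$ and $[D]\in K^1(A)$. They hold if $A$ is MF and $[D]=0$. They imply that $A$ is MF and that the index map $K_1(A)\to\mathbb Z$ of $D$ vanishes. If $A$ satisfies the UCT, they are equivalent to*

4. *$A$ is MF and $[D]\in\operatorname{Pext}(K_0(A),\mathbb Z)$.*

Here $\operatorname{Pext}(K_0(A),\mathbb Z)\subset\operatorname{Ext}(K_0(A),\mathbb Z)\subset K^1(A)$ is the group of pure extensions. It is zero when $K_0(A)$ is finitely generated. No nuclearity is assumed.

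A sequence $(A_n)$ of finite-dimensional C\*-algebras is an *approximating sequence* for $A$ if $A$ embeds unitally in its ultraproduct along every free ultrafilter. By passing to a subsequence, one sees that every MF algebra has such a sequence consisting of full matrix algebras.

**Theorem B.** *Let $(A,H,D)$ be a metric spectral triple. Suppose that $[D]=0$, or that $A$ satisfies the UCT and $[D]\in\operatorname{Pext}(K_0(A),\mathbb Z)$. For every approximating sequence $(A_n)$ for $A$ there are finite metric spectral triples over $A_n$, for all large $n$, which converge to $(A,H,D)$.*

**Corollary C.**

1. *The Dirac triple of a closed connected Riemannian spin manifold $M$ is a limit of finite triples if and only if $\dim M$ is even. In that case one may use the algebras $M_n(\mathbb C)$, or $C(X_n)$ for any finite sets $X_n\subset M$ converging to $M$ in the Hausdorff distance.*
2. *The flat triple of a quantum $d$-torus, with irreducible spinors, is a limit of finite triples if and only if $d$ is even. In that case one may use any sequence of fuzzy tori whose parameters converge to those of the quantum torus, as in* [L1].
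3. *A metric spectral triple admitting a grading is a limit of finite triples if and only if its algebra is MF. This applies to the double $(A,H\oplus H,D\oplus-D)$ of any metric spectral triple.*

The negative statements are analogues of the Nielsen–Ninomiya theorem on fermion doubling [NN], with no lattice or translation invariance assumed. Part 3 says that doubling removes the obstruction over every MF algebra.

Call $L$ a *commutator Lip-norm* if $L(a)=\sup_i\|[x_i,\rho_i(a)]\|$ for all self-adjoint $a$, for some representations $\rho_i$ and bounded self-adjoint operators $x_i$. This class contains the classical Lipschitz seminorms and the Lip-norms from ergodic actions: use a multiple of the flip on a sum of two representations. By Lemma 2.1 it contains the Lip-norms of all metric spectral triples.

**Theorem D.**

1. *On Leibniz quantum compact metric spaces, $\Lambda$ and $\Lambda^*$ induce the same topology, and $\Lambda$ is complete.*
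2. *If $L$ is a commutator Lip-norm, then $(A,L)$ is a $\Lambda$-limit of finite-dimensional Leibniz spaces if and only if $A$ is MF. One may use any approximating sequence, with Lip-norms coming from finite spectral triples.*

Part 2 answers the question of [L4] for commutator Lip-norms. We do not settle it for abstract Leibniz Lip-norms. Our approximants, unlike those of [L7, L8], are not given by a formula. We do not claim that they preserve symmetries, gradings or real structures, which $\Lambda^{\rm spec}$ does not record.

### Method and credits

The main difficulty is to keep the Lipschitz ball of a finite triple from being too large. Lemma 3.2 solves this by producing one operator that almost commutes with given elements of $A$ and whose commutators control the distance to $A$. We put such operators in summands of the Dirac operator with very large eigenvalues. There they constrain the metric without affecting the low spectrum.

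Lemma 3.2 is a uniform relative of the bicommutant theorems of Voiculescu, Hadwin and Farah (see [Fa]). Its cut-off operator, and our bridges, are modelled on the pivots of [L1]. Ultraproducts of quantum metric spaces were used in [GI]. The link between $\operatorname{Pext}$ and quasidiagonal extensions is due to L. G. Brown, Salinas and Schochet (see [Sc]), and it guided Section 5.

## 2. Preliminaries

Algebras, embeddings and representations are unital unless stated otherwise.

### Ultraproducts

Limits in $n$ are taken along $\omega$ unless stated otherwise, and "almost all $n$" means all $n$ in a set belonging to $\omega$. We freely discard the other indices. Put $A_\omega=\prod_\omega A_n$, with elements written $[a_n]$.

For a sequence $\sigma=(\sigma_n)$ of representations of $A_n$ on $H_n$, put $H_\omega=\prod_\omega H_n$ and $\mathbb B_\omega=\prod_\omega\mathbb B(H_n)$. We also write $\sigma:A_\omega\to\mathbb B_\omega$ for the induced map. We call $\sigma$ *finite* if every $H_n$ is finite-dimensional.

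The algebra $\mathbb B_\omega$ acts faithfully on $H_\omega$. It contains the rank-one operators, hence all compact operators. Projections in $\mathbb B_\omega$ lift to projections. An isometry from a finite-dimensional space into $H_\omega$ lifts to isometries for almost all $n$.

We use two standard facts.

* *The $\varepsilon$-test* [KR, Lemma 3.1]. Let $f^j_n:S_n\to[0,\infty]$ be functions on sets $S_n$. Suppose that for each $m$ some $(s_n)$ satisfies $\lim f_n^j(s_n)<1/m$ for all $j\le m$. Then some $(s_n)$ satisfies $\lim f^j_n(s_n)=0$ for all $j$.
* *Quasicentral approximate units* [Ar]. Let $A\subset\mathbb B(H)$ be separable, and let $p_k$ be finite-rank projections increasing to $1$. There are $e_k\in\operatorname{conv}\{p_l:l\ge k\}$ with $\|[e_k,a]\|\to0$ for all $a\in A$.

### The propinquities

A *quantum metric space* $(A,L)$ will always be compact and Leibniz. Thus $L$ is a lower semicontinuous seminorm on $A_{\rm sa}$, finite on a dense subspace, with kernel $\mathbb R1$. The set $\operatorname{Ball}(L)=\{L\le1\}$ is totally bounded modulo $\mathbb R1$, and

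$$L(\operatorname{Re}ab),\ L(\operatorname{Im}ab)\le\|a\|L(b)+L(a)\|b\|.$$

The algebra $A$ is then separable. States carry the metric $\operatorname{mk}_L(\mu,\nu)=\sup_{a\in\operatorname{Ball}(L)}|\mu(a)-\nu(a)|$.

A *tunnel* between $(A_1,L_1)$ and $(A_2,L_2)$ is a quantum metric space $(B,L_B)$ with surjective \*-homomorphisms $\pi_i:B\to A_i$ under which $L_i$ is the quotient of $L_B$. Its *extent* is the least $\varepsilon$ such that, for each $i$, every state of $B$ is within $\varepsilon$ of a state factoring through $\pi_i$. The infimum of the extents is $\Lambda^*$.

A *bridge* consists of embeddings of $A_1$ and $A_2$ in a C\*-algebra, together with an element $e$ for which the set $S_e$ of states with $\mu(e\,\cdot)=\mu(\cdot\,e)=\mu$ is nonempty. Its length is the maximum of the Hausdorff distance between $\operatorname{Ball}(L_1)e$ and $e\operatorname{Ball}(L_2)$, and of the Hausdorff distances between the state space of $A_i$ and $S_e|_{A_i}$.

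We need three facts from [L2, L3]: $\Lambda$ is at most the length of any bridge; $\Lambda^*\le c\Lambda$ for a universal constant $c$; and $\Lambda^*$ is complete.

For a spectral triple, put $L_D(a)=\|[D,a]\|$, with value $\infty$ unless $a$ preserves $\operatorname{dom}D$ and the commutator is bounded. The triple is *metric* if $(A,L_D)$ is a quantum metric space. Its representation is then faithful. Put $\|\xi\|_D=\|\xi\|+\|D\xi\|$.

An *$\varepsilon$-tunnel* between metric spectral triples $(A_i,H_i,D_i)$, $i=1,2$, consists of the following data, subject to (T4).

* **(T1)** A tunnel $(B,L_B,\pi_1,\pi_2)$ between the spaces $(A_i,L_{D_i})$, and a tunnel $(C,L_C,\theta_1,\theta_2)$ from $(\mathbb C,0)$ to itself, both of extent at most $\varepsilon$.
* **(T2)** A Hilbert $C$-module $J$ with an action of $B$ by adjointable operators, and linear surjections $\Pi_i:J\to H_i$ with $\Pi_i(b\zeta c)=\pi_i(b)\Pi_i(\zeta)\theta_i(c)$ and $\langle\Pi_i\zeta,\Pi_i\zeta'\rangle=\theta_i(\langle\zeta,\zeta'\rangle)$.
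* **(T3)** A densely defined norm $N\ge\|\cdot\|$ on $J$ with compact unit ball, whose quotient under $\Pi_i$ is $\|\cdot\|_{D_i}$, and such that
$$N(b\zeta)\le(\|b\|+L_B(b))N(\zeta),\qquad L_C(\operatorname{Re}\langle\zeta,\zeta'\rangle),\ L_C(\operatorname{Im}\langle\zeta,\zeta'\rangle)\le2N(\zeta)N(\zeta').$$
* **(T4)** For each $\xi_1$ with $\|\xi_1\|_{D_1}\le1$ there is $\xi_2$ with $\|\xi_2\|_{D_2}\le1$, and vice versa, such that
$$|\langle\xi_1,e^{itD_1}\Pi_1\zeta\rangle-\langle\xi_2,e^{itD_2}\Pi_2\zeta\rangle|\le\varepsilon N(\zeta)\qquad(\zeta\in J,\ 0\le t\le1/\varepsilon).$$

The metric $\Lambda^{\rm spec}$ is the infimum of such $\varepsilon$, truncated at $\sqrt2/2$. This is the formulation of [L6], recalled in [L9, §1].

Put $f_R(x)=R\arctan(x/R)$ and $\ell_R=\sup f_R>R$.

**Lemma 2.1.** *For a spectral triple and $a\in A_{\rm sa}$, we have $L_D(a)=\sup_{R\in\mathbb N}\|[f_R(D),a]\|$.*

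*Proof.* We have $\|[e^{itD},a]\|\le|t|L_D(a)$ and

$$f_R(x)=R\int_0^\infty e^{-Rt}\,\frac{\sin tx}{t}\,dt.$$

Testing on finite sums of eigenvectors gives $\|[f_R(D),a]\|\le L_D(a)$.

Conversely, suppose the supremum is $c<\infty$. Since $f_R(D)\xi\to D\xi$ on $\operatorname{dom}D$, we get $|\langle D\eta,a\xi\rangle-\langle\eta,aD\xi\rangle|\le c\|\eta\|\|\xi\|$ for $\xi,\eta\in\operatorname{dom}D$. Hence $a\xi\in\operatorname{dom}D^*=\operatorname{dom}D$ and $L_D(a)\le c$. ∎

## 3. A uniform bicommutant lemma

In this section $A\subset A_\omega$ is a separable subalgebra. A *limit state* on $A_\omega$ is a state of the form $[b_n]\mapsto\lim\mu_n(b_n)$, with $\mu_n$ a state of $A_n$.

**Lemma 3.1.** *Every state of $A$ is the restriction of a limit state. For every representation $\rho$ of $A$ on a separable space $H$, there are $\sigma$ and an isometry $V:H\to H_\omega$ with $\sigma(a)V=V\rho(a)$ for all $a\in A$. The spaces $H_n$ can be taken finite-dimensional, or separable, if the $A_n$ are.*

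*Proof.* The restrictions of limit states form a convex set, which is weak\* closed by the $\varepsilon$-test. For each $a\in A_{\rm sa}$ this set contains a state with value $\max\operatorname{sp}(a)$ at $a$. By Hahn–Banach it contains every state.

Write $\rho$ as the sum of the GNS representations of countably many states $\mu^j=\lim\mu_n^j$, with cyclic vectors $\xi^j$. Let $\sigma_n$ be the sum of the GNS representations of the $\mu_n^j$ for $j\le n$, with cyclic vectors $\xi^j_n$. Define $V\rho(a)\xi^j=\sigma(a)[\xi_n^j]$. ∎

**Lemma 3.2.** *Suppose the $A_n$ are finite-dimensional. Let $F\subset A_{\rm sa}$ be finite and $\varepsilon>0$. There are a finite $\sigma$ and a positive contraction $X\in\mathbb B_\omega$ such that*

$$\|[X,\sigma(a)]\|\le\varepsilon\quad(a\in F),\qquad\operatorname{dist}(b,A)\le\sqrt2\,\|[X,\sigma(b)]\|\quad(b\in A_\omega).$$

*Proof.* Choose $m\ge1$ with $2\|a\|/m\le\varepsilon$ for all $a\in F$. Let $E_j\subset A$ be the span of the words of length at most $j$ in $F$, including $1$, and put $E=E_{m-1}$. Lifting a basis gives linear maps $\varphi_n:E\to A_n$ with $\varphi_n(1)=1$ and $[\varphi_n(x)]=x$. Choose a limit state $\tau=\lim\tau_n$ that is faithful on $A$. Let $\Sigma_n$ be a finite set of states of $A_n$ that is $1/n$-dense in norm.

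For $\mu\in\Sigma_n$, let $(\sigma_{n,\mu},\xi_{n,\mu})$ be the GNS representation of $(\mu+\tau_n)/2$. Let $p^j_{n,\mu}$ be the projection onto $\sigma_{n,\mu}(\varphi_n(E_j))\xi_{n,\mu}$. Define

$$X_{n,\mu}=\frac1m\sum_{j=0}^{m-1}p^j_{n,\mu},\qquad\sigma_n=\bigoplus_{\mu\in\Sigma_n}\sigma_{n,\mu},\qquad X=\Big[\bigoplus_{\mu\in\Sigma_n}X_{n,\mu}\Big].$$

Take any sequence $\mu_n\in\Sigma_n$, with limit state $\mu$. Write $\sigma',\xi,p^j,X'$ for the ultraproducts of the corresponding summands. Then

$$2\|\sigma'(y)\xi\|^2=\mu(y^*y)+\tau(y^*y)\qquad(y\in A_\omega).\tag{1}$$

In particular, $x\mapsto\sigma'(x)\xi$ is injective on $E$. The Gram matrices of the vectors coming from a basis of $E_j$ therefore converge to an invertible matrix. Hence $p^j$ is the projection onto $\sigma'(E_j)\xi$.

*The first estimate.* Put $q_j=p^j-p^{j-1}$ for $0\le j\le m$, where $p^{-1}=0$ and $p^m=1$. Then $X'=\sum_j(1-j/m)q_j$. Let $a\in F$. Since $aE_j\subset E_{j+1}$ and $a=a^*$, we have $q_i\sigma'(a)q_j=0$ for $|i-j|\ge2$. Thus

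$$[X',\sigma'(a)]=\frac1m\sum_{j<m}q_j\sigma'(a)q_{j+1}-\frac1m\sum_{j<m}q_{j+1}\sigma'(a)q_j,$$

which has norm at most $2\|a\|/m$. Now choose $\mu_n$ to maximize $\|[X_{n,\mu},\sigma_{n,\mu}(a_n)]\|$, where $a=[a_n]$. This gives $\|[X,\sigma(a)]\|\le\varepsilon$.

*The second estimate.* Let $c=\|[X,\sigma(b)]\|$. For any choice of $(\mu_n)$ we have $X'\xi=\xi$, and $X'\sigma'(b)\xi=\sigma'(x)\xi$ for some $x\in E$. So $\|\sigma'(b-x)\xi\|=\|[\sigma'(b),X']\xi\|\le c$. By (1),

$$\mu(|b-x|^2)+\tau(|b-x|^2)\le2c^2.$$

The set $Z=\{x\in E:\tau(|b-x|^2)\le2c^2\}$ is compact and convex, and it does not depend on $\mu$. Every limit state arises from some sequence $\mu_n\in\Sigma_n$. Thus

$$\sup_\mu\ \min_{x\in Z}\ \mu(|b-x|^2)\le2c^2,$$

where $\mu$ runs over the convex set of all limit states. The function is continuous and convex in $x$, and affine in $\mu$. By Ky Fan's minimax theorem [Fan], a single $x\in Z$ works for all $\mu$. Limit states compute the norm of positive elements, so $\|b-x\|^2\le2c^2$. ∎

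## 4. Convergence of Lipschitz balls

Let $(A,L)$ be a quantum metric space with $A\subset A_\omega$, and let $L_n$ be seminorms on $(A_n)_{\rm sa}$ vanishing at $1$. Write $L_n\to L$ if

$$\{[b_n]:(b_n)\text{ bounded},\ b_n\in\operatorname{Ball}(L_n)\}=\operatorname{Ball}(L).\tag{2}$$

The left side is closed by the $\varepsilon$-test. To prove (2), it therefore suffices to show that the left side is a dense subset of the right side.

An *$\varepsilon$-net* is a finite set $F\subset\operatorname{Ball}(L)$ such that every element of $\operatorname{Ball}(L)$ is within $\varepsilon$ of $F+\mathbb R1$.

**Lemma 4.1.** *Suppose $L_n\to L$. Let $F$ be an $\varepsilon/2$-net for $L$, and lift each $a\in F$ to $a_n\in\operatorname{Ball}(L_n)$. For almost all $n$, the set $F_n=\{a_n:a\in F\}$ is an $\varepsilon$-net for $L_n$. In particular, $L_n$ vanishes only on scalars for almost all $n$.*

*Proof.* Otherwise, for almost all $n$, there is $b_n\in\operatorname{Ball}(L_n)$ at distance more than $\varepsilon$ from $F_n+\mathbb R1$. Subtracting scalars, assume that both $\pm\|b_n\|$ lie in $\operatorname{sp}(b_n)$.

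Let $r=\sup_{a\in\operatorname{Ball}(L)}\operatorname{dist}(a,\mathbb R1)$. If $\|b_n\|\ge r+1$ for almost all $n$, then scaling down gives an element of $\operatorname{Ball}(L)$ with $\pm(r+1)$ in its spectrum, which is impossible. So $(b_n)$ is bounded. Then $[b_n]\in\operatorname{Ball}(L)$ is within $\varepsilon/2$ of $F+\mathbb R1$, a contradiction. ∎

When the $A_n$ are finite-dimensional, call a seminorm on $A_\omega$ *inner* if it has the form $b\mapsto\|[X,\sigma(b)]\|$ with $\sigma$ finite and $X=X^*\in\mathbb B_\omega$.

**Proposition 4.2.** *Suppose the $A_n$ are finite-dimensional and $L$ is the supremum on $A_{\rm sa}$ of countably many inner seminorms. Let one of these be given by representations on spaces $H_n$ and self-adjoint operators $X_n$. Let $s>0$. Then there are finite-dimensional representations of $A_n$ on spaces $H'_n$, and operators $Y_n\ge s$ on $H'_n$, such that $D_n=X_n\oplus Y_n$ satisfies $L_{D_n}\to L$. The triple $(A_n,H_n\oplus H_n',D_n)$ is metric for almost all $n$.*

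*Proof.* Apply Lemma 3.2 to a $1/(4k)$-net with $\varepsilon=1/(2k)$, and multiply the resulting operator by $k$. This gives an inner seminorm $M_k$ with $M_k\le1$ on $\operatorname{Ball}(L)$ and $\operatorname{dist}(b,A)\le\sqrt2M_k(b)/k$ on $A_\omega$.

List the $M_k$ and the given seminorms as $N^0,N^1,\dots$, starting with the distinguished one. Then

$$\{b\in(A_\omega)_{\rm sa}:N^j(b)\le1\text{ for all }j\}=\operatorname{Ball}(L).\tag{3}$$

Write $N^j([b_n])=\lim N_n^j(b_n)$, where $N_n^j=\|[X_n^j,\sigma_n^j(\cdot)]\|$, each $X^j_n$ is self-adjoint, and $X_n^0=X_n$.

Choose a dense sequence $a^1,a^2,\dots$ in $\{L<1\}$, with self-adjoint lifts $a^i_n$. Let $k(n)$ be the largest $k\in\{0,\dots,n\}$ such that $N^j_n(a_n^i)\le1$ for $1\le i\le k$ and $0\le j\le k$. Since $N^j(a^i)<1$ for all $i,j$, we have $\lim k(n)=\infty$.

Put $L_n=\max_{j\le k(n)}N_n^j$. The left side of (2) lies in $\operatorname{Ball}(L)$ by (3), and it contains every $a^i$. So $L_n\to L$.

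Finally let $Y_n=\bigoplus_{1\le j\le k(n)}(X_n^j+\|X_n^j\|+s)$. Adding scalars does not change commutators, so $L_{D_n}=L_n$. The last assertion follows from Lemma 4.1. ∎

Now let $A\subset\mathbb B(H)$ with $H$ separable. An *$\varepsilon$-pivot* $(F,H^0,e)$ consists of:

* an $\varepsilon/2$-net $F$;
* a finite-dimensional subspace $H^0\subset H$ such that every state of $A$ agrees on $F$, to within $\varepsilon$, with a state $\nu_d=\operatorname{Tr}(d\,\cdot)$ whose density matrix $d$ is supported on $H^0$;
* a finite-rank operator $0\le e\le1$, equal to $1$ on $H^0$, with $\|[e,a]\|<\varepsilon$ for $a\in F$.

Pivots exist. Indeed, let $p_k$ be finite-rank projections increasing to $1$. Normal states are weak\* dense in the compact state space of $A$, so $H^0=p_kH$ works for all large $k$. We can then take $e\in\operatorname{conv}\{p_l:l\ge k\}$.

**Lemma 4.3.** *Suppose $L_n\to L$, and let $V:H\to H_\omega$ be an isometry with $\sigma(a)V=Va$ for $a\in A$. Let $(F,H^0,e)$ be an $\varepsilon$-pivot. Let $V_n$ be isometries lifting $V$ on a finite-dimensional space containing $eH$, and put $w_n=V_ne:H\to H_n$. For almost all $n$:*

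1. *For each $a\in\operatorname{Ball}(L)$ there is $b\in\operatorname{Ball}(L_n)$, and vice versa, with $\|\sigma_n(b)w_n-w_na\|\le2\varepsilon$.*
2. *Each state of $A$ is within $\operatorname{mk}_L$-distance $4\varepsilon$ of some $\nu_d$. Each state of $A_n$ is within $\operatorname{mk}_{L_n}$-distance $4\varepsilon$ of some $\nu_{d,n}=\operatorname{Tr}(dV_n^*\sigma_n(\cdot)V_n)$. Here $d$ is supported on $H^0$.*

*Proof.* Take $F_n$ as in Lemma 4.1. For $a\in F$, the operators $\sigma_n(a_n)w_n-w_na$ vanish on the orthogonal complement of the finite-dimensional space $eH+aeH$. Their norms therefore converge to $\|\sigma(a)Ve-Vea\|=\|[a,e]\|<\varepsilon$. Since $F$ and $F_n$ are $\varepsilon$-nets, part 1 follows.

Two states that agree to within $2\varepsilon$ on an $\varepsilon$-net are at distance at most $4\varepsilon$. This proves part 2 for $A$. If part 2 failed for $A_n$, choose a bad state $\mu_n$ for almost all $n$. Choose $d$ with $\nu_d$ within $\varepsilon$ of $\lim\mu_n$ on $F$. Then $\nu_{d,n}$ is within $2\varepsilon$ of $\mu_n$ on $F_n$ for almost all $n$, a contradiction. ∎

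**Lemma 4.4.** *Let $(B_n,L_{B_n},\pi_n,\pi'_n)$ be tunnels from $(A,L)$ to $(A_n,L_n)$ with extents $\varepsilon_n$, where $\lim\varepsilon_n=0$. There is an embedding $A\subset A_\omega$ for which $L_n\to L$. It identifies $\lim\pi_n(d_n)$ with $[\pi_n'(d_n)]$ whenever $d_n=d_n^*$ and both $\|d_n\|$ and $L_{B_n}(d_n)$ are bounded.*

*Proof.* By the definition of extent, every self-adjoint $d\in B_n$ satisfies

$$\|\pi_n(d)\|\le\|d\|\le\|\pi_n(d)\|+\varepsilon_nL_{B_n}(d),\tag{4}$$

and likewise for $\pi'_n$.

Let $\mathcal B$ be the complex span of the sequences $(d_n)$ in the statement. It is a \*-algebra by the Leibniz inequality. The norm limit $\alpha(d)=\lim\pi_n(d_n)$ exists in $A$, because bounded parts of $\operatorname{Ball}(L)$ are relatively compact. Put $\beta(d)=[\pi'_n(d_n)]$.

Both $\alpha$ and $\beta$ are \*-homomorphisms. By (4), $\|\alpha(d)\|=\|\beta(d)\|$ for self-adjoint $d$, and hence for all $d$ by the C\*-identity.

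Any $a$ with $L(a)<1$ has lifts $d_n\in\operatorname{Ball}(L_{B_n})$, and these are bounded by (4). So $\alpha$ has dense range, and $\alpha(d)\mapsto\beta(d)$ extends to an embedding. The same lifts show that $a$ belongs to the left side of (2).

Conversely, a bounded sequence $b_n\in\operatorname{Ball}(L_n)$ has lifts $d_n$ with $L_{B_n}(d_n)\le1+1/n$, again bounded by (4). Then $[b_n]=\alpha(d)$ lies in $\operatorname{Ball}(L)$ by lower semicontinuity. ∎

**Proposition 4.5.** *If the $(A_n,L_n)$ are quantum metric spaces and $L_n\to L$, then $\lim\Lambda((A_n,L_n),(A,L))=0$.*

*Proof.* Represent $A$ faithfully on a separable infinite-dimensional space $H$, and take $\sigma,V$ from Lemma 3.1. After adding summands, each $\sigma_n$ is faithful and each $H_n$ is separable and infinite-dimensional.

Apply Lemma 4.3, and extend $V_n$ to a unitary $U_n:H\to H_n$. Embed $A_n$ in $\mathbb B(H)$ by $U_n^*\sigma_n(\cdot)U_n$. With $e$, this defines a bridge, and every $\nu_d$ lies in $S_e$. For self-adjoint $a,b$, taking adjoints gives

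$$\|ae-eU_n^*\sigma_n(b)U_n\|=\|w_na-\sigma_n(b)w_n\|.$$

So the bridge has length at most $4\varepsilon$ for almost all $n$. ∎

### Proof of Theorem D

(1) By Lemma 4.4 and Proposition 4.5, a $\Lambda^*$-convergent sequence converges to the same limit for $\Lambda$ along every free ultrafilter. It therefore converges for $\Lambda$. Since $\Lambda^*\le c\Lambda$, the topologies agree. A $\Lambda$-Cauchy sequence is $\Lambda^*$-Cauchy, so it converges for $\Lambda^*$, and hence for $\Lambda$.

(2) Necessity follows from Lemma 4.4. For sufficiency, let $(A_n)$ be an approximating sequence, and fix $A\subset A_\omega$.

Let $a_0\in A_{\rm sa}\setminus\operatorname{Ball}(L)$. Choose $x,\rho$ from the family defining $L$ with $\|[x,\rho(a_0)]\|>1$. We may restrict them to a separable reducing subspace. For a quasicentral approximate unit $e_k$,

$$\|[e_kxe_k,\rho(a)]-e_k[x,\rho(a)]e_k\|\to0$$

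for every $a$. The convergence is uniform on $\operatorname{Ball}(L)$, which is totally bounded modulo scalars.

So for suitable $t<1$ and large $k$, the compact operator $y=te_kxe_k$ satisfies $\|[y,\rho(\cdot)]\|\le1$ on $\operatorname{Ball}(L)$ and $\|[y,\rho(a_0)]\|>1$. By Lemma 3.1 this seminorm is the restriction of an inner one, with $X=VyV^*$. By the Lindelöf property, $L$ is the supremum of countably many such seminorms.

Let $\delta_n$ be the infimum of $\Lambda((A_n,L_{D'}),(A,L))$ over finite metric triples $(A_n,H',D')$. Propositions 4.2 and 4.5 give $\lim_\omega\delta_n=0$. Since $\omega$ is arbitrary, $\delta_n\to0$. ∎

## 5. Models and K-homology

Fix a separable $A\subset A_\omega$, with the $A_n$ finite-dimensional. A *model* of a Fredholm module $(H,\rho,P)$ over this embedding is a triple $(\sigma,V,Q)$ satisfying (M), where $\sigma$ is finite, $V:H\to H_\omega$ is an isometry and $Q\in\mathbb B_\omega$ is a projection.

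We can always make $\sigma_n$ faithful by adding a summand on which $Q=0$. So a module is matricial exactly when it has a model over some embedding. In that case it has one with $A_n=\mathbb B(H_n)$.

**Lemma 5.1.** *Suppose that for each $k$ there are a finite $\sigma^k$, an isometry $V_k$ with $\sigma^k(a)V_k=V_k\rho(a)$, and a projection $Q_k$ in the corresponding $\mathbb B_\omega$. Suppose that, as $k\to\infty$,*

$$V_k^*Q_kV_k\to P\ \text{ weakly},\qquad\|[Q_k,\sigma^k(a)]-V_k[P,\rho(a)]V_k^*\|\to0\quad(a\in A).$$

*Then $(H,\rho,P)$ has a model.*

*Proof.* Fix an orthonormal basis $(\xi_i)$ of $H$, and a countable dense set of elements $a=[a_n]$ of $A$ containing $1$. For each such $a$ and each $m$, choose a finite matrix $(c^{a,m}_{ij})$ within $1/m$ of the compact operator $[P,\rho(a)]$.

Let $S_n$ be the set of tuples consisting of a representation $\sigma_n$ of $A_n$ on some $\mathbb C^l$, a projection $Q_n$, and vectors $v_{i,n}$ of norm at most $1$. Apply the $\varepsilon$-test to the countably many requirements

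$$\lim\langle v_{i,n},\sigma_n(a_n)v_{j,n}\rangle=\langle\xi_i,\rho(a)\xi_j\rangle,\qquad\lim\langle v_{i,n},Q_nv_{j,n}\rangle=\langle\xi_i,P\xi_j\rangle,$$

$$\lim\Big\|[Q_n,\sigma_n(a_n)]-\sum_{i,j}c_{ij}^{a,m}v_{i,n}v_{j,n}^*\Big\|\le1/m.$$

By hypothesis, any finitely many of them can be met to any precision. So all of them can be met exactly.

Put $V\xi_i=[v_{i,n}]$. Then $V$ is an isometry, $V^*\sigma(a)V=\rho(a)$ for all $a\in A$, $V^*QV=P$, and the third condition in (M) holds. Expanding $\|\sigma(a)V\xi-V\rho(a)\xi\|^2$ and $\|QV\xi-VP\xi\|^2$ gives the first two conditions. ∎

**Proposition 5.2.** *Having a model over $A\subset A_\omega$ depends only on the class in $K^1(A)$. The zero class has a model.*

*Proof.* Let $\mathfrak D=\{x\in\mathbb B(H):[x,\rho(A)]\subset\mathbb K(H)\}$. Equality in $K^1(A)$ is generated by unitary equivalence, addition of degenerate modules (those with $[P,\rho(A)]=0$), and operator homotopy [HR, Chapter 8].

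An operator homotopy gives a norm-continuous path of projections in $\mathfrak D/\mathbb K(H)$. Its endpoints are conjugate by a product of exponential unitaries, and these lift to $\mathfrak D$. It therefore suffices to treat three moves.

*(a) Removing or adding a degenerate summand.* To remove one, restrict $V$. A degenerate module is the sum of one with $P=1$ and one with $P=0$. Each of these has a model by Lemma 3.1, with $Q=1$ or $Q=0$. Direct sums of models are models. This also shows that the zero class has a representative with a model.

*(b) Replacing $P$ by a projection $P'$ with $P'-P$ compact.* Replace $Q$ by $Q+V(P'-P)V^*\in\mathbb B_\omega$.

*(c) Replacing $P$ by $P'=e^{ih}Pe^{-ih}$, where $h=h^*\in\mathfrak D$.* Let $\mathcal T$ consist of the bounded sequences $(x_k)$ that converge \*-strongly to some $x\in\mathfrak D$ and satisfy $[x_k,\rho(a)]\to[x,\rho(a)]$ in norm for all $a$. This is a C\*-algebra. Closure under products follows from

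$$[x_ky_k,\rho(a)]=x_k[y_k,\rho(a)]+[x_k,\rho(a)]y_k$$

and the compactness of the limiting commutators.

The algebra $\mathcal T$ contains the constant sequences $h$ and $P$, and a quasicentral approximate unit $(e_k)$. It therefore contains

$$P_k=\exp(ie_khe_k)\,P\,\exp(-ie_khe_k),$$

whose limit is $P'$. Each $P_k-P$ is compact, so $(H,\rho,P_k)$ has a model by (b). Lemma 5.1 now gives a model for $P'$. ∎

**Proposition 5.3.** *If $x\in K^1(A)$ has a model, then its index map $K_1(A)\to\mathbb Z$ is zero. If $A$ satisfies the UCT, then $x$ has a model over the given embedding if and only if $x\in\operatorname{Pext}(K_0(A),\mathbb Z)$.*

*Proof.* Let $(H,\rho,P)$ represent $x$, with $PH$ infinite-dimensional, and let $(\sigma,V,Q)$ be a model. The class $x$ is that of the Toeplitz extension $0\to\mathbb K(PH)\to\mathcal E\to A\to0$, where

$$\mathcal E=\{(y,a)\in\mathbb B(PH)\oplus A:y-P\rho(a)P\text{ is compact}\}.$$

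Define

$$j(y,a)=VyV^*+(1-VV^*)Q\sigma(a)=Q\sigma(a)Q+V(y-P\rho(a)P)V^*.$$

The first expression shows that $j$ is a possibly nonunital \*-homomorphism. The second shows that it takes values in $\mathbb B_\omega$.

Taking ranks of lifted projections gives a homomorphism from $K_0(\mathbb B_\omega)$ to the algebraic ultrapower $\mathbb Z^{\mathbb N}/\omega$. Let $r$ be its composition with $j_*$. If $u\in K_0(\mathcal E)$ is the class of a rank-one projection, then $r(u)=1$. So $u$ has infinite order, and the index map vanishes by exactness. We obtain

$$0\to\mathbb Zu\to K_0(\mathcal E)\to K_0(A)\to0.\tag{5}$$

If $mz=ku$ with $z\in K_0(\mathcal E)$, then $m\,r(z)=k$, so $m$ divides $k$. Thus (5) is pure. Under the UCT, (5) is the element of $\operatorname{Ext}(K_0(A),\mathbb Z)$ corresponding to $x$ [RS].

Conversely, let $x$ correspond to a pure extension of $G=K_0(A)$ by $\mathbb Z$. Write $G$ as an increasing union of finitely generated subgroups $G_k$. By purity the extension splits over each $G_k$. It is therefore represented, for each $k$, by a symmetric cocycle $c_k$ vanishing on $G_k\times G_k$.

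Then $(c_k)_k$ is a cocycle with values in $\bigoplus_k\mathbb Z=K_0(C_0(\mathbb N))$. By the UCT and its naturality [RS], it gives an element of $KK^1(A,C_0(\mathbb N))$ whose value at every $k$ is $x$.

A Kasparov module representing this element can be taken to be a sequence $(H^{(k)},\rho_k,T_k)$ with $\rho_k$ unital and $T_k$ self-adjoint. The operators $T_k^2-1$ and $[T_k,\rho_k(a)]$ are compact and tend to $0$ in norm. Put $P_k=1_{[0,\infty)}(T_k)$. Since $|t-\operatorname{sgn}t|\le|t^2-1|$, each $(H^{(k)},\rho_k,P_k)$ represents $x$, and $\|[P_k,\rho_k(a)]\|\to0$.

Let $(H,\rho,P)$ represent $x$. The sum $(H,\rho,P)\oplus(H^{(k)},\rho_k,1-P_k)$ has class zero, so it has a model by Proposition 5.2. Restrict the isometry to $H$. The error in the third condition of (M) is then $\|[P_k,\rho_k(a)]\|$, so Lemma 5.1 applies. ∎

## 6. From a model to finite spectral triples

**Proposition 6.1.** *Let $(A,H,D)$ be a metric spectral triple whose Fredholm module has a model over $A\subset A_\omega$. Let $0<\varepsilon<1$. For almost all $n$ there is a finite metric spectral triple over $A_n$ within $8\varepsilon$ of $(A,H,D)$ for $\Lambda^{\rm spec}$.*

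*Proof.* Let $(\sigma,V,Q)$ be the model.

**Step 1: $L_D$ is a supremum of inner seminorms.** The operator $f_R(D)-\ell_R(2P-1)$ is compact. Hence

$$X^R=\ell_R(2Q-1)+V\big(f_R(D)-\ell_R(2P-1)\big)V^*$$

belongs to $\mathbb B_\omega$. It acts as $f_R(D)$ on $VH$, and as $\ell_R(2Q-1)$ on $(VH)^\perp$. By (M), $[X^R,\sigma(a)]=V[f_R(D),a]V^*$. Lemma 2.1 gives $L_D=\sup_R\|[X^R,\sigma(\cdot)]\|$ on $A_{\rm sa}$.

**Step 2: the Dirac operators.** Let $p_T=1_{[-T,T]}(D)$. Choose an $\varepsilon$-pivot with $H^0=p_SH$ for some $S\ge2/\varepsilon$, and with $e$ a convex combination of projections $p_l$, $S\le l\le T$. Then $e$ commutes with $D$, and its range lies in $H^1=p_TH$. Choose $R$ so large that

$$|f_R(x)-x|\le\varepsilon^2\min(1,|x|)\qquad(|x|\le T).\tag{6}$$

In particular $f_R(S)>1/\varepsilon$.

Lift $V|_{H^1}$ to isometries $V_n:H^1\to H_n$. We have $X^R=Vf_R(D)p_TV^*+X'$, where $X'$ lies in the corner of $\mathbb B_\omega$ cut down by $1-Vp_TV^*$. In that corner $|X'|\ge f_R(S)$. Lift $X'$ to self-adjoint operators $X'_n$ on $(V_nH^1)^\perp$. Then $|X'_n|\ge1/\varepsilon$ for almost all $n$.

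Apply Proposition 4.2 with $X_n=V_nf_R(D)V_n^*+X'_n$ and $s=1/\varepsilon$. We obtain finite metric triples $(A_n,K_n,D_n)$, where $K_n=H_n\oplus H'_n$, with $L_{D_n}\to L_D$ and

$$D_nV_n=V_nf_R(D)\ \text{ on }H^1,\qquad|D_n|\ge1/\varepsilon\ \text{ on the reducing subspace }(V_nH^0)^\perp.\tag{7}$$

Fix $n$ for which (7) and the conclusions of Lemma 4.3 hold. Write $w=V_ne:H\to K_n$, and suppress the representation of $A_n$.

**Step 3: the tunnel.** Put $B=A\oplus A_n$, $C=\mathbb C\oplus\mathbb C$ and $J=H\oplus K_n$, with the coordinate projections as quotient maps. Define

$$L_B(a,b)=\max\Big\{L_D(a),\,L_{D_n}(b),\,\frac{\|bw-wa\|}{2\varepsilon}\Big\},\qquad L_C(s,t)=\frac{|s-t|}{5\varepsilon},$$

$$N(\xi,\eta)=\max\Big\{\|\xi\|_D,\,\|\eta\|_{D_n},\,\frac{\|w\xi-\eta\|}{2\varepsilon}\Big\}.$$

Condition (T2) is clear. We check the others.

*(T1).* The seminorm $L_B$ is lower semicontinuous. It is Leibniz because

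$$bb'w-waa'=b(b'w-wa')+(bw-wa)a'.$$

By Lemma 4.3(1), its quotients are $L_D$ and $L_{D_n}$.

For $\xi\in H^0$ we have $w^*w\xi=\xi$, so

$$\langle V_n\xi,bV_n\xi\rangle-\langle\xi,a\xi\rangle=\langle w\xi,(bw-wa)\xi\rangle.$$

Thus $|\nu_{d,n}(b)-\nu_d(a)|\le2\varepsilon L_B(a,b)$. It follows that $L_B$ has kernel $\mathbb R1$ and that its ball is totally bounded modulo scalars.

With Lemma 4.3(2), the same inequality shows that each state of either summand is within $6\varepsilon$ of a state of the other. States of $B$ are convex combinations of states of the summands, so the extent is at most $6\varepsilon$. The tunnel $(C,L_C)$ has extent $5\varepsilon$.

*(T3).* The norm $N$ dominates the module norm. Its unit ball is compact because $D$ has compact resolvent.

For $\xi\in\operatorname{dom}D$, (7) and $|f_R(x)|\le|x|$ give $N(\xi,w\xi)=\|\xi\|_D$. Given $\eta\in K_n$, put $\xi=(1-\varepsilon)V_n^*\eta\in H^1$. By (6) and (7), $\|\xi\|_D\le\|\eta\|_{D_n}$. The contraction $1-V_neV_n^*$ vanishes on $V_nH^0$, so (7) also gives

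$$\|w\xi-\eta\|\le\varepsilon\|\eta\|+\|(1-V_neV_n^*)\eta\|\le\varepsilon\|\eta\|+\varepsilon\|D_n\eta\|.$$

Hence $N(\xi,\eta)=\|\eta\|_{D_n}$. So the quotients of $N$ are the two graph norms.

The module inequality follows from $\|a\xi\|_D\le(\|a\|+L_D(a))\|\xi\|_D$, its analogue for $D_n$, and

$$\|wa\xi-b\eta\|\le\|wa-bw\|\,\|\xi\|+\|b\|\,\|w\xi-\eta\|.$$

Next, $\|(1-w^*w)\xi\|\le\|(1-p_S)\xi\|\le\varepsilon\|\xi\|_D$. Comparing both inner products below with $\langle w\xi,w\xi'\rangle$ gives

$$|\langle\xi,\xi'\rangle-\langle\eta,\eta'\rangle|\le5\varepsilon\,N(\xi,\eta)\,N(\xi',\eta').\tag{8}$$

This implies the inequality for $L_C$.

*(T4).* For $|t|\le1/\varepsilon$, (6) and (7) give

$$\|we^{itD}-e^{itD_n}w\|=\|(e^{itD}-e^{itf_R(D)})e\|\le\varepsilon.$$

Hence $N(e^{itD}\xi',e^{itD_n}\eta')\le\frac32N(\xi',\eta')$.

As shown above, a vector in either graph-norm unit ball can be completed to a pair with $N(\xi,\eta)\le1$. Then (8) gives

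$$|\langle\xi,e^{itD}\xi'\rangle-\langle\eta,e^{itD_n}\eta'\rangle|\le8\varepsilon\,N(\xi',\eta')\qquad(|t|\le1/\varepsilon).$$

We have constructed an $8\varepsilon$-tunnel. ∎

## 7. From finite spectral triples to a model

**Proposition 7.1.** *If finite metric spectral triples $(A_n,H_n,D_n)$ converge to $(A,H,D)$ for $\Lambda^{\rm spec}$, then the Fredholm module of $(A,H,D)$ is matricial.*

*Proof.* Choose $\varepsilon_n$-tunnels with $\varepsilon_n\to0$. Denote their modules by $(J_n,N_n)$ and their module maps by $\Pi_n:J_n\to H$ and $\Pi'_n:J_n\to H_n$. Lemma 4.4 gives $A\subset A_\omega$ with $L_{D_n}\to L_D$. Let $\sigma$ be given by the faithful representations of the $A_n$ on $H_n$.

**The isometry.** Let $\mathcal J$ be the space of sequences $\zeta=(\zeta_n)$ with $N_n(\zeta_n)$ bounded. Graph-norm balls in $H$ are compact, so $\alpha(\zeta)=\lim\Pi_n\zeta_n$ exists in norm. The range of $\alpha$ contains $\operatorname{dom}D$. Put $\beta(\zeta)=[\Pi'_n\zeta_n]$.

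The two characters in (T1) are at distance at most $\varepsilon_n$. By (T2) and (T3),

$$|\langle\Pi_n\zeta_n,\Pi_n\zeta'_n\rangle-\langle\Pi'_n\zeta_n,\Pi'_n\zeta'_n\rangle|\le4\varepsilon_nN_n(\zeta_n)N_n(\zeta'_n).$$

So there is an isometry $V:H\to H_\omega$ with $V\alpha=\beta$.

By the module inequality, the sequences $(d_n)$ of Lemma 4.4 act on $\mathcal J$. Therefore $\sigma(a)V=Va$ for $a$ in a dense set, and hence for all $a\in A$. Since $\|\cdot\|_{D_n}$ is the quotient of $N_n$, we also have

$$\sup_n\|\eta_n\|_{D_n}<\infty\quad\Longrightarrow\quad[\eta_n]\in VH.\tag{9}$$

**The projection.** Choose $c<0$ with $[c,0)\cap\operatorname{sp}(D)=\emptyset$, and put $Q=[1_{[c,\infty)}(D_n)]$.

Let $D\xi=\lambda\xi$ with $\|\xi\|_D\le1$, and choose $\eta_n$ for $\xi$ by (T4). For $t\ge0$ and $\zeta\in\mathcal J$,

$$\langle e^{-itD}\xi,\alpha(\zeta)\rangle=\langle[e^{-itD_n}\eta_n],V\alpha(\zeta)\rangle.$$

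Together with (9), this gives $[e^{-itD_n}\eta_n]=e^{-it\lambda}V\xi$. In particular $[\eta_n]=V\xi$.

The spectral measures of $D_n$ at $\eta_n$ have bounded mass and bounded second moments. So they have a weak limit along $\omega$. Its Fourier transform is $\|\xi\|^2e^{-it\lambda}$ for $t\ge0$, and by conjugation for all $t$. The limit is therefore $\|\xi\|^2\delta_\lambda$. Since $\lambda\ne c$, we get $QV\xi=VP\xi$. Eigenvectors span $H$, so $QV=VP$.

**The complement.** Let $\eta=[\eta_n]$ be orthogonal to $VH$. By (9), $[1_{[-T,T]}(D_n)\eta_n]$ lies in $VH$. Pairing it with $\eta$ gives

$$\lim\|1_{[-T,T]}(D_n)\eta_n\|^2=0\qquad\text{for every }T.$$

Consequently $Z_R=[f_R(D_n)]\in\mathbb B_\omega$ acts on $(VH)^\perp$ as $\ell_R(2Q-1)$.

Each $a\in\operatorname{Ball}(L_D)$ has lifts in $\operatorname{Ball}(L_{D_n})$, so $\|[Z_R,\sigma(a)]\|\le1$ by Lemma 2.1. The space $(VH)^\perp$ reduces both $Q$ and $\sigma(a)$. Hence

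$$\big\|[Q,\sigma(a)]|_{(VH)^\perp}\big\|\le\frac1{2\ell_R}\qquad\text{for every }R.$$

Letting $R\to\infty$ gives the third condition in (M). ∎

## 8. Proofs of the main results

**Theorem A.** The implication (2)⇒(1) is trivial, and (1)⇒(3) is Proposition 7.1. For (3)⇒(2), apply Proposition 6.1 with $A_n=\mathbb B(H_n)$. Condition (3) makes $A$ an MF algebra by definition. The remaining assertions follow from Propositions 5.2 and 5.3. ∎

**Theorem B.** Let $\delta_n$ be the infimum of the distances from $(A,H,D)$ to finite metric triples over $A_n$. For any free ultrafilter $\omega$, choose an embedding $A\subset A_\omega$. Proposition 5.2 or 5.3 gives a model over it, and Proposition 6.1 gives $\lim_\omega\delta_n=0$. Hence $\delta_n\to0$. ∎

**Corollary C.** Suppose $\gamma$ is a grading, that is, a self-adjoint unitary commuting with $A$ and anticommuting with $D$. Then

$$\cos t\cdot D(1+D^2)^{-1/2}+\sin t\cdot\gamma$$

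is an operator homotopy to a degenerate module. So $[D]=0$ in $K^1(A)$. The double $D\oplus-D$ is graded by the flip. This proves part 3.

The triples in parts 1 and 2 are metric [Co, R1], and they are graded in even dimension. The algebras $C(X_n)$ form an approximating sequence for $C(M)$. Using $n$ points and diagonal matrices, so do the algebras $M_n(\mathbb C)$. Fuzzy tori with convergent parameters form an approximating sequence for the quantum torus, because they are fibres of a continuous field [L1, §4]. Theorem B gives the positive statements.

For odd $d$ it remains to show that the index map is nonzero. On $M$, pull back the Bott generator of $K_1(C(S^d))$ by a degree-one map $M\to S^d$. The resulting Toeplitz operator has index $\pm1$ by the index theorem [BD].

For the quantum torus $A_\theta$, let $\mathcal A$ be the section algebra of the field $t\mapsto A_{t\theta}$ over $[0,1]$. It is an iterated crossed product of $C[0,1]$ by $\mathbb Z$. By the Pimsner–Voiculescu sequence and the five lemma, every evaluation $\mathcal A\to A_{t\theta}$ is an isomorphism on K-theory.

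All the fibres act on $\ell^2(\mathbb Z^d)\otimes\mathbb S$, where $\mathbb S$ is the spinor space. The flat operator $D(\delta_m\otimes v)=\delta_m\otimes\sum_jm_j\gamma_jv$ does not depend on $t$. Each generator acts as a fixed shift times a diagonal unitary, and that unitary commutes with $P$ and is strongly continuous in $t$.

So for $a\in\mathcal A$, the map $t\mapsto[P,a_t]$ is norm-continuous with compact values. For a unitary matrix $u$ over $\mathcal A$, the family $Pu_tP$ is therefore a Fredholm operator on a Hilbert $C[0,1]$-module, and its index does not depend on $t$. The index map is nonzero at $t=0$ by the manifold case, so it is nonzero at $t=1$. ∎

**Remark 8.1.** The index map is not the only obstruction. On $\mathbb{RP}^3$, let $D_\lambda$ be the Dirac operator twisted by the nontrivial flat complex line bundle $\lambda$. By Poincaré duality, the class of $D_\lambda\oplus-D$ corresponds to $[\lambda]-1$, which has order two. All its integer index pairings vanish. By Theorem A, this triple is not a limit of finite triples, although the direct sum of two copies of it is.

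**Remark 8.2.** An AF algebra has $K_1=0$ and torsion-free $K_0$, so $K^1=\operatorname{Pext}(K_0,\mathbb Z)$. Every metric spectral triple over an AF algebra is therefore a limit of finite ones. It follows that the odd-dimensional triples of Corollary C are not even limits of metric spectral triples over AF algebras on infinite-dimensional Hilbert spaces.
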